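# The free energy of the two-matrix model for arbitrary potentials, and its symplectic invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the genus $g\ge2$ free energy of the formal multi-cut two-matrix model for arbitrary potentials, including the integration constant. For every compact spectral curve with meromorphic $dx,dy$, we then evaluate in closed form the change of the free energy under $x\leftrightarrow y$. It is a sum of explicit local terms. For immersed curves this gives a corrected free energy that is invariant under $SL_2(\mathbb C)$ and, for affine plane curves, under all polynomial symplectomorphisms. Curves in $(\mathbb C^*)^2$ need no correction.

## 1. Known results and what is new

Chekhov, Eynard and Orantin [CEO] computed the genus $g\ge2$ free energy of the formal two-matrix model. In the later notation of [EO1], it is
$$F_g=\frac1{2-2g}\sum_{dx(q)=0}\operatorname{Res}_q\Phi\,\omega_{g,1},\qquad d\Phi=y\,dx,\tag{1}$$
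and it equals the quantity $F_g^\vee$ obtained by exchanging $x$ and $y$. They assume polynomial potentials and simple branch points. The formula is derived up to a constant independent of the potentials, and their homogeneity argument does not exclude a homogeneous function of the filling fractions. Potentials with rational derivative are anticipated in [CEO] and considered in [EO1, §10.2]. For general analytic potentials, a genus zero formula is in [Be].

Formula (1) became the definition of $F_g$ for general spectral curves, and $F_g$ was expected to be a symplectic invariant. The best results I know are the following.

* The equality $F_g=F_g^\vee$ fails in general [BS, BHLMR].
* For meromorphic $x,y$ with simple ramification, Eynard and Orantin [EO2] restore the symmetry by adding integrals of $\omega_{g,1}$. The resulting quantity is no longer the matrix-model free energy; for instance, it vanishes for the Gaussian model.
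* Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved an $x$–$y$ duality for the correlators [A1], and extended the recursion and the duality to arbitrary meromorphic $dx,dy$ [A2].
* Hock [H] expressed $F_g-F_g^\vee$ as a sum of residues of a form built from the correlators. He evaluated it for several families of rational curves with unramified $y$.

Invariance for curves in $(\mathbb C^*)^2$ is conjectured in [BE, §3.3] and [E, §5]. For toric mirror curves it is tied to the remodeling theorem [FLZ]. Formulating and proving symplectic invariance in general is posed as an open problem in [BCG, §5.1].

This paper proves four results.

1. **Theorem 1** gives the matrix-model free energy for arbitrary potentials, with no hypothesis on branch points and no undetermined constant.
2. **Theorem 2** evaluates $F_g^\vee-F_g$ for all compact curves, with arbitrary ramification, poles and logarithms. No correlator appears in the answer.
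3. **Theorem 3** proves symplectic invariance for immersed curves, including those in $(\mathbb C^*)^2$.
4. **Theorem 4** recovers (1) from Theorem 1 at weak coupling, and shows that (1) needs an explicit correction when the second potential has logarithmic terms.

The form $\Theta_g$ below, and the idea of applying the residue theorem to it, are Hock's. The use of homogeneity comes from [CEO], and the order count in §5 refines one in [A2]. The Schur expansion and free-fermion operators in §3 are standard tools.

## 2. Definitions and statements

Throughout, $\beta_g=B_{2g}/(2g(2g-2))$, where $B_{2g}$ is a Bernoulli number. A superscript $\vee$ denotes the exchange of $x$ and $y$.

### 2.1 The form $\Theta_g$

Let $\omega_{g,n}$ be symmetric differentials on a curve, with $\omega_{0,1}=y\,dx$. Put $\tilde\omega_{0,2}=\omega_{0,2}-dx_1dx_2/(x_1-x_2)^2$, and $\tilde\omega_{g,n}=\omega_{g,n}$ otherwise. Assume the $\tilde\omega_{g,n}$ have no poles along the diagonals. With $x_\pm=x\pm u\hbar/2$, expand in $\hbar$:
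$$W=\frac{dx}{u\hbar}\exp\Big(-uy+\sum_{h\ge0,\,n\ge1}\frac{\hbar^{2h-2+n}}{n!}\int_{x_-}^{x_+}\!\!\cdots\int_{x_-}^{x_+}\tilde\omega_{h,n}\Big)=\sum_{g\ge0}\hbar^{2g-1}W_g .\tag{2}$$
Then $W_0=dx/u$. For $g\ge1$, $W_g=\sum_kw_{g,k}u^k$ is a polynomial in $u$, with
$$w_{g,0}=\omega_{g,1},\qquad w_{g,1}=\frac1{2\,dx}\Big(\tilde\omega_{g-1,2}(z,z)+\sum_{h=1}^{g-1}\omega_{h,1}\omega_{g-h,1}\Big).\tag{3}$$
Define
$$\Theta_g=\sum_{k\ge2}(\partial_y^{k-1}x)\,w_{g,k}.$$
This form depends on $x,y$ only through $dx,dy$. It involves only the $\omega_{h,n}$ with $2h-2+n\le 2g-3$, hence only genera $h<g$.

For a function $f$ of two variables and $g\ge1$, set
$$W_g[f]=\sum_k(\partial_2^kf)(x,y)\,w_{g,k},\qquad W^\vee_g[f]=\sum_k(\partial_1^kf)(x,y)\,w^\vee_{g,k}.$$
Finally, let $O_y\big(\sum w_ku^k\big)=\sum(-d\circ\frac1{dy})^kw_k$. This operator kills the image of $d+u\,dy$. Integration by parts shows that $W_g[\varphi(y)]-\varphi\,O_yW_g$ is exact.

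### 2.2 The matrix model

Let $\xi_1,\dots,\xi_\ell$ be distinct, and let $\eta_1,\dots,\eta_\ell$ be distinct. Let $V_1,V_2$ be given by arbitrary formal Taylor series at these points, with $V_1'(\xi_i)=\eta_i$ and $V_2'(\eta_i)=\xi_i$. We normalise the model as the eigenvalue integral
$$\frac1{\prod n_i!}\int\Delta(x)\Delta(y)\prod_\alpha e^{-(V_1(x_\alpha)+V_2(y_\alpha)-x_\alpha y_\alpha)/\hbar}\,dx_\alpha dy_\alpha ,$$
where $n_i=\epsilon_i/\hbar$ pairs $(x_\alpha,y_\alpha)=(\xi_i+a_\alpha,\eta_i+b_\alpha)$ are expanded around the $i$-th saddle point. Up to an elementary factor that does not affect genus $g\ge2$, this means
$$Z=\frac{\langle\Psi\Psi^\vee\rangle_0}{\prod n_i!},\qquad \Psi=e^S\prod_i\Delta(a^{(i)}),\qquad S=-\frac1\hbar\sum t_{ik}p_{ik}+\frac12\sum\kappa_{ik,jl}\,p_{ik}p_{jl}.$$
Here $p_{ik}=\sum_{\alpha\in i}a_\alpha^k$ for $k\ge1$, and $\Psi^\vee$ is the analogous function of the $b_\alpha$. Under $\langle\cdot\rangle_0$ the pairs are independent, with $\langle a^kb^l\rangle_0=\delta_{kl}\,k!\,(-\hbar)^k$. The couplings are given by
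$$U_i(a):=\sum_kt_{ik}a^k=V_1(\xi_i+a)-V_1(\xi_i)-\eta_ia-\sum_{j\ne i}\epsilon_j\log\Big(1+\frac a{\xi_i-\xi_j}\Big)$$
and $\kappa_{ik,jl}=[a^k\tilde a^l]\log\big(1+\frac{a-\tilde a}{\xi_i-\xi_j}\big)$ for $i\ne j$.

We treat all the couplings $t,\kappa,t^\vee,\kappa^\vee$ as independent formal variables, with $\kappa,\kappa^\vee$ symmetric and zero for $i=j$. Expanding in the quadratic couplings as well loses nothing, since the usual perturbative coefficients are rational functions of them.

Write $e^S=\sum_\lambda S_\lambda\prod_is_{\lambda^i}(a^{(i)})$ in Schur functions. The bialternant formula gives
$$Z=Z_0\sum_\lambda S_\lambda S^\vee_\lambda\prod_i\prod_{\square\in\lambda^i}\big(-\epsilon_i-\hbar c(\square)\big),\qquad Z_0=\prod_i(-\hbar)^{\binom{n_i}2}G(n_i+1),\tag{4}$$
where $c(\square)$ is the content and $G$ is the Barnes function. By the asymptotic expansion of $G$, the coefficient of $\hbar^{2g-2}$ in $\log Z$ for $g\ge2$ is
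$$\mathcal F_g=\beta_g\sum_i\epsilon_i^{2-2g}+[\hbar^{2g-2}]\log(Z/Z_0).$$
(The convention of [CEO] is $Z=e^{-\mathcal F}$.)

The correlators are the cumulants of $J(x)=V_1'(x)-\hbar\sum_\alpha(x-x_\alpha)^{-1}$. They have the usual ribbon graph expansion
$$\langle J(x_1)\cdots J(x_n)\rangle_c\,dx_1\cdots dx_n=\sum_g\hbar^{2g-2+2n}\,\tilde\omega_{g,n}.$$
Around the $i$-th cut, $J(\xi_i+a)=\eta_i+J_i(a)$, where
$$J_i(a)=U_i'(a)-\frac{\epsilon_i}a-\hbar\sum_kp_{ik}a^{-k-1}-\hbar\sum_{k,j,l}k\,\kappa_{ik,jl}\,a^{k-1}p_{jl}.$$
Thus $\Theta_g$ is a power series in the couplings whose coefficients are Laurent polynomials in $a$ and $\epsilon$. Its residue is taken coefficientwise. When the series converge, the residue is $\frac1{2\pi i}\oint$ around the cut.

**Theorem 1.** *For arbitrary potentials and every $g\ge2$,*
$$(2-2g)\,\mathcal F_g=\sum_{i=1}^\ell\operatorname{Res}_{x=\xi_i}\Theta_g=\sum_{i=1}^\ell\operatorname{Res}_{y=\eta_i}\Theta^\vee_g .$$

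### 2.3 Compact spectral curves

Let $\Sigma$ be a compact Riemann surface with Bergman kernel $B$, normalised on a choice of $A$-cycles. Let $dx,dy$ be any nonzero meromorphic differentials. At $p\in\Sigma$ write
$$dx=Az^{r-1}(1+O(z))\,dz,\qquad dy=A'z^{s-1}(1+O(z))\,dz,\qquad AA'\ne0 .$$
Call $p$ *special* if $r+s>0$ and $(r,s)\ne(1,1)$. Split the special points arbitrarily into two sets $P$ and $P^\vee$.

We recall the recursion of [A2]. Let $\nabla_j$ be the derivation that fixes $x$ and sends $\omega_{h,n}$ to $\omega_{h,n+1}(\cdot,z_j)$, including for $(h,n)=(0,1)$. For a finite set $I$, define $W^I_g$ by
$$e^{uy}W_g^I=\Big(\prod_{j\in I}\nabla_j\Big)\big(e^{uy}W_g\big).$$
Put $\omega_{0,2}=B$. Each stable $\omega_{g,|I|+1}(z,z_I)$ is the unique form in $z$ that has poles only in $P$, has zero $A$-periods, and satisfies
$$O_yW_g^I\ \text{ is holomorphic at every }q\in P.\tag{5}$$
This is a recursion, because $\omega_{g,|I|+1}-O_yW_g^I$ involves only earlier correlators. This difference has poles only at special points and at the $z_j$. When every point of $P$ has $(r,s)=(2,1)$, the recursion is that of [CEO]. These facts are in [A2, §2].

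For $g\ge2$ define
$$F_g=\frac1{2-2g}\sum_{q\in P}\operatorname{Res}_q\Theta_g ,\tag{6}$$
and define $F_g^\vee$ in the same way from $(dy,dx,P^\vee)$. Lemma 6 shows that (6) is the usual formula (1), summed over $P$, whenever $x,y$ have no logarithms at $P$. At logarithmic points of $P$, where (1) has no meaning, (6) includes a contribution that the definition in [H] omits. I recall that Hock, Marchal and Orantin have also proposed a contribution from such points; that work is not used here.

Call $p$ *balanced* if $r=-s\ne0$. At such a point, $c_p=-AA'/r^2$ is independent of the coordinate. Put
$$\gamma_g(r)=-(2g-3)!\;[\zeta^{2g-2}]\,\frac1{4\sinh(\zeta/2)\sinh(\zeta/2r)} .$$
Then $\gamma_g(-r)=-\gamma_g(r)$ and $\gamma_g(1)=\beta_g$. Up to normalisation, these are the free energies of the $c=1$ string at radius $r$ [GK].

**Theorem 2.** *For all such data and every $g\ge2$,*
$$F_g^\vee-F_g=\sum_{p\ \mathrm{balanced}}\gamma_g(r_p)\,c_p^{2-2g}.$$

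Call the curve *immersed* if $dx$ and $dy$ have no common zero. Its special points then split canonically into $P=\{r>|s|\}$ and $P^\vee=\{s>|r|\}$. With this choice, define
$$\widehat F_g(x,y)=F_g+\sum_{p\ \mathrm{balanced},\ r_p>0}\gamma_g(r_p)\,c_p^{2-2g}.$$
Set $\widehat F_g=0$ if $dx$ or $dy$ vanishes identically.

**Theorem 3.** *Let the curve be immersed and let $g\ge2$. Suppose that either*

*(a) $T\in GL_2(\mathbb C)$, or*

*(b) $x,y$ are meromorphic functions and $T$ is a polynomial automorphism of $\mathbb C^2$.*

*Then*
$$\widehat F_g\big(T(x,y)\big)=(\det dT)^{2-2g}\,\widehat F_g(x,y).$$

For an immersed curve $(X,Y)$ in $(\mathbb C^*)^2$, take $x=\log X$ and $y=\log Y$. Then $r,s\ge0$ everywhere, so $\widehat F_g=F_g$. **Hence $F_g$ itself is invariant under $GL_2(\mathbb Z)$, and in particular under every change of framing.** If $dx$ has simple zeros and has a pole at every puncture, this $F_g$ is exactly the classical quantity (1).

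For the last theorem, fix nonzero $\epsilon_i$. Call the model *$R$-weakly coupled* if the following holds for $V_1$, and likewise for $V_2$: the discs $|x-\xi_i|<R$ are disjoint, and $V_1(x)-V_1(\xi_i)-\eta_i(x-\xi_i)$ is holomorphic and bounded by $1$ on the $i$-th disc. After rescaling $x$ and $y$, this covers small filling fractions with fixed ratios, at saddle points where $V_1'',V_2''$ are small.

**Theorem 4.** *There is $R_0(\epsilon)$ with the following property. Let the model be $R$-weakly coupled with $R\ge R_0$, and let $V_1',V_2'$ be rational with a pole at infinity. Then the correlators obey the recursion on a compact curve, with $P$ the set of zeros of $dx$, of any multiplicities. For $g\ge2$,*
$$\mathcal F_g=F_g-\beta_g\sum_{\text{simple finite poles }y_0\text{ of }V_2'}\big(\operatorname{Res}_{y_0}V_2'\,dy\big)^{2-2g}.$$

For polynomial potentials the sum is empty, and this is the formula of [CEO] with constant zero.

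## 3. Proof of Theorem 1

We work in block $i$ and mostly drop the index. Let $b=Y(a)$ and $a=X(b)$ be the genus zero parts of $\langle J_i(a)\rangle$ and $\langle J_i^\vee(b)\rangle$. Modulo the couplings, $Y=-\epsilon/a$ and $X=-\epsilon/b$. Both series are therefore invertible under composition, and either change of variable reverses the sign of residues.

In this section, test functions $f$ are written in the variables $(a,b)$. We also put $W_0[f]=\big(\int_0^{Y(a)}f(a,b)\,db\big)da$.

**Step 1: loop equations.** For a polynomial $f(a,b)$, let $\hat f$ be its Weyl quantisation with $b\mapsto-\hbar\partial_a$. Thus $e^{va+ub}$ acts by $\psi(a)\mapsto e^{v(a-u\hbar/2)}\psi(a-u\hbar)$. Set
$$E(f)=\Big\langle\Big(\sum_{\alpha\in i}\hat f_\alpha\Psi\Big)\Psi^\vee\Big\rangle_0\Big/\langle\Psi\Psi^\vee\rangle_0 .$$
Let $U^*(a)=U_i(a)-\hbar\sum\kappa_{ik,jl}a^kp_{jl}$ and $a_\pm=a\pm u\hbar/2$. Then
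$$e^{va}\exp\Big(\frac1\hbar\int_{a_-}^{a_+}J_i\Big)=e^{va}\,e^{(U^*(a_+)-U^*(a_-))/\hbar}\prod_{\alpha\in i}\frac{a_--a_\alpha}{a_+-a_\alpha}.$$
The coefficient of $a^{-1}$ is the sum of the residues at $a_+=a_\alpha$. For $f=e^{va+ub}$, the $\alpha$-th residue is $-u\hbar\,(\hat f_\alpha\Psi)/\Psi$. Take the expectation and expand the left side in cumulants. Comparing with (2) gives, for all polynomials $f$,
$$E(f)=-\sum_{g\ge0}\hbar^{2g-1}\operatorname{Res}_aW_g[f].\tag{7}$$
Each coefficient of this identity is polynomial in the $n_j$, so it holds with $\epsilon$ and $\hbar$ independent.

Under $\langle\cdot\rangle_0$, the adjoint of $va-u\hbar\partial_a$ is $ub-v\hbar\partial_b$. So $E(f)$ can equally be computed by acting on $\Psi^\vee$, and
$$\operatorname{Res}_aW_g[f]=\operatorname{Res}_bW_g^\vee[f].\tag{8}$$

**Step 2: the two curves coincide.** Let $\tilde Y$ be the inverse of $X$. Take $g=0$ and $f=a^kb^l$ in (8), and integrate by parts on the right. This gives
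$$\operatorname{Res}_a a^k\,(Y^{l+1}-\tilde Y^{l+1})\,da=0\qquad(k,l\ge0).$$
Let $\delta$ be the part of $Y-\tilde Y$ of lowest degree in the couplings. Then $\operatorname{Res}a^{k-l}\delta\,da=0$ for all $k,l$, so $\delta=0$. Hence $Y=\tilde Y$.

On this curve, $1+ab/\epsilon$ vanishes modulo the couplings. The polynomials $\big(1-(1+ab/\epsilon)^N\big)/b$ therefore converge formally to $1/b$ on the curve, together with all their partial derivatives. So for $g\ge1$, (8) also holds for every Laurent polynomial in $b$.

**Step 3: the derivative in $\epsilon_i$.** We claim that, at fixed couplings and for $g\ge2$,
$$\partial_{\epsilon_i}\mathcal F_g=-\operatorname{Res}_aW_g[\log(-ab/\epsilon_i)].\tag{9}$$
For an integer $m\ge0$, the operator $a^m(-\hbar\partial_a)^m$ has Weyl symbol
$$f_m=\sum_j\frac{(\hbar/2)^j}{j!}\,(m^{\underline j})^2\,(ab)^{m-j},\qquad m^{\underline j}=m(m-1)\cdots(m-j+1).$$
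Summed over the block, it acts on $\Delta\,s_\lambda$ by the scalar $(-\hbar)^m\sum_{j=1}^n(\lambda_j+n-j)^{\underline m}$. Evaluate this sum by adding one box at a time. Writing $\langle\!\langle\cdot\rangle\!\rangle$ for the normalised average over $\lambda$ in (4), we get
$$\frac{E(f_m)}{(-\epsilon)^m}=\frac n{m+1}\prod_{j=1}^m\Big(1-\frac jn\Big)+m\,\Big\langle\!\!\Big\langle\sum_{\square\in\lambda^i}\frac1{n+c(\square)}\prod_{j=0}^{m-1}\Big(1+\frac{c(\square)-j}n\Big)\Big\rangle\!\!\Big\rangle .\tag{10}$$

Substitute (7) on the left, put $n=\epsilon/\hbar$, and expand in $\hbar$ and the couplings. Since $-ab/\epsilon$ is $1$ modulo the couplings, every coefficient on both sides is a rational function of $m$, regular at $0$. The identity therefore holds identically in $m$. We differentiate it at $m=0$ and take the coefficient of $\hbar^{2g-1}$.

On the left, the terms of $f_m$ with $j\ge1$ contribute $O(m^2)$ to each $W_h[f_m]$ with $h\ge1$. In $W_0[f_m]$, the $j$-th term acquires the factor $1/(m-j+1)$. It is still $O(m^2)$ for $j\ge2$, while $j=0,1$ affect only the orders $\hbar^{-1}$ and $\hbar^0$. What remains is the right side of (9).

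On the right, use $\partial_m\sum_{j=1}^mj^{2g}\big|_{m=0}=B_{2g}$. The first term gives
$$-\frac{B_{2g}}{2g}\,\epsilon^{1-2g}=\partial_\epsilon\big(\beta_g\epsilon^{2-2g}\big).$$
By (4), the derivative of the second term is $\hbar\,\partial_{\epsilon_i}\log(Z/Z_0)$. This proves (9).

**Step 4: homogeneity.** The coefficient $S_\lambda$ depends on $t$ and $\hbar$ only through $t/\hbar$. So (4) gives
$$\Big(\hbar\partial_\hbar+\sum\epsilon_i\partial_{\epsilon_i}+\sum t_{ik}\partial_{t_{ik}}+\sum t^\vee_{ik}\partial_{t^\vee_{ik}}\Big)\log\frac Z{Z_0}=\sum_i\langle\!\langle|\lambda^i|\rangle\!\rangle .$$
In block $i$, the $t$ and $t^\vee$ derivatives give $-E\big(U_i(a)+U_i^\vee(b)\big)/\hbar$. Also $E(ab)=-\hbar\big(\langle\!\langle|\lambda^i|\rangle\!\rangle+n_i^2/2\big)$. The terms $\beta_g(\epsilon_i/\hbar)^{2-2g}$ are killed by the operator on the left. Using (7) and (9), we obtain
$$(2-2g)\mathcal F_g=\sum_i\operatorname{Res}_aW_g\big[U_i(a)+U_i^\vee(b)-ab-\epsilon_i\log(-ab/\epsilon_i)\big].\tag{11}$$

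**Step 5: completing the test function.** Write $\hbar\langle p_{ik}\rangle=\sum_h\hbar^{2h}M^h_{ik}$ and
$$\varphi_{i,h}(a)=\sum_k\Big(\frac{M^h_{ik}}k\,a^{-k}-(\kappa M^h)_{ik}\,a^k\Big).$$
In block $i$ we have $Y=U_i'-\epsilon_i/a+\varphi_{i,0}'$ and $\omega_{g,1}=d\varphi_{i,g}$. Since $\kappa$ is symmetric,
$$\sum_i\operatorname{Res}_aW_g[\varphi_{i,0}(a)]=\sum_{i,k}\big((\kappa M^0)_{ik}M^g_{ik}-M^0_{ik}(\kappa M^g)_{ik}\big)=0 .$$
The same computation on the dual side, together with (8) and Step 2, gives $\sum_i\operatorname{Res}_aW_g[\varphi^\vee_{i,0}(b)]=0$.

We may therefore add $\varphi_{i,0}(a)+\varphi^\vee_{i,0}(b)$ to the test function in (11). The resulting function $f$ satisfies
$$\partial_1f=Y(a)-b,\qquad\partial_2f=X(b)-a .$$
On the curve, $f$ is constant, $\partial_2f=0$, and $\partial_2^kf=\partial_y^{k-1}x$ for $k\ge2$. Thus $W_g[f]=\Theta_g+\mathrm{const}\cdot\omega_{g,1}$, and $\omega_{g,1}$ has no residue. This proves the first equality. The second follows by exchanging the two matrices. ∎

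## 4. Duality and the definition of $F_g$

We now work in the setting of §2.3. We use the following published results: [A2, §3.2 and Theorem 3.6] and the parametric duality [A1, Proposition 4.8]. The convention of [A1] differs from ours by $\omega_{g,n}\mapsto(-1)^n\omega_{g,n}$.

**Duality.** There are mixed differentials $\omega_{h,m,n}$, with $\omega_{h,m,0}=\omega_{h,m}$, such that the $\omega_{h,0,n}=\omega^\vee_{h,n}$ solve the recursion for $(dy,dx,P^\vee)$. They are obtained from the $\omega^\vee$ by differential-algebraic operations in which the last $n$ variables are spectators. Define $W^{\vee,I}_g(z,v)$ like $W^I_g$, with $x,y$ exchanged and with $\nabla_j\,\omega_{h,m,n}=\omega_{h,m+1,n}(z_j,\cdot)$. Then, for $(g,I)\ne(0,\emptyset)$,
$$W_g^{\vee,I}=-\sum_k\Big(-(d+v\,dx)\circ\frac1{dy}\Big)^k[u^k]W_g^I .\tag{12}$$

Identity (12) is local and involves only $dx,dy$. We also note a consequence of the construction. For generic values of the first $m$ variables, the mixed differentials are holomorphic at $P$ in the last $n$ variables, apart from $\omega^\vee_{0,1}$ and the diagonal pole of $\omega^\vee_{0,2}$.

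Modulo the image of $d+u\,dy+v\,dx$, we have $u\,w\equiv-(d+v\,dx)(w/dy)$. So (12) implies
$$W_g^I+W_g^{\vee,I}=(d+u\,dy+v\,dx)H_g^I,\tag{13}$$
where $H^I_g$ is a polynomial in $u,v$ whose coefficients are meromorphic functions on $\Sigma$. Writing $H^\emptyset_g=\sum h_{ij}u^iv^j$, we get for every $f$
$$W_g[f]+W_g^\vee[f]=d\Big(\sum h_{ij}\,(\partial_2^i\partial_1^jf)(x,y)\Big).\tag{14}$$

**Lemma 5.** *The form $\Theta_g+\Theta_g^\vee$ is the differential of a meromorphic function on $\Sigma$.*

*Proof.* Near a generic point, write the curve as $y=\Phi'(x)$ and as $x=(\Phi^\vee)'(y)$, with $\Phi+\Phi^\vee=xy$ on the curve. The function $f=\Phi(x)+\Phi^\vee(y)-xy$ vanishes on the curve together with its first derivatives. Hence $W_g[f]=\Theta_g$ and $W_g^\vee[f]=\Theta_g^\vee$. The primitive in (14) is
$$\sum_{i\ge2}h_{i0}\,\partial_y^{i-1}x+\sum_{j\ge2}h_{0j}\,\partial_x^{j-1}y-h_{11},$$
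which is globally meromorphic. ∎

**Lemma 6.** *Let $g\ge2$ and $q\in P$, and suppose $dx$ has no residue at $q$. Normalise $x$ and $y$ to vanish at $q$ when they are finite there. Then*
$$\operatorname{Res}_q\Theta_g=-\operatorname{Res}_q\big(\Phi^\vee w_{g,0}+x\,w_{g,1}\big),\qquad d\Phi^\vee=x\,dy.\tag{15}$$
*If $dy$ also has no residue at $q$, then $\operatorname{Res}_q\Theta_g=\operatorname{Res}_q\Phi\,\omega_{g,1}$, where $d\Phi=y\,dx$.*

*Proof.* Since $r+s>0$, the function $\Phi^\vee$ is holomorphic at $q$. By (5), $\operatorname{Res}_q\Phi^\vee O_yW_g=0$. Integration by parts gives (15).

In the second case, $xy$ is a holomorphic function and $y/dy$ is a holomorphic vector field at $q$. By the dual of (3), $W_g^\vee[xy]=xy\,w^\vee_{g,0}+y\,w^\vee_{g,1}$ is holomorphic at $q$. So (14) gives $\operatorname{Res}_q(xy\,w_{g,0}+x\,w_{g,1})=0$. Add this to (15) and use $\Phi=xy-\Phi^\vee$. ∎

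## 5. Proof of Theorem 2

By Lemma 5, the residues of $\Theta_g$ on $P^\vee$ sum to $-(2-2g)F_g^\vee$. At points with $r=s=1$, the form $\Theta_g$ is holomorphic. Theorem 2 therefore follows from the residue theorem and the next lemma.

**Lemma 7.** *Let $g\ge2$, and let $r+s\le0$ at $p$. If $p$ is balanced, then $\operatorname{Res}_p\Theta_g=(2-2g)\,\gamma_g(r)\,c_p^{2-2g}$. Otherwise the residue is zero.*

*Proof.* Give $z$ and $dz$ order $1$, so that a form is holomorphic exactly when its order is at least $1$. The operator $\partial_x$ lowers orders by at most $r$. All stable correlators are holomorphic at $p$. Hence the exponent in (2) is a sum of terms of three kinds. In the following list, $m$ is the degree in $u$.

* **(i)** Terms from $\omega_{0,1}$. They are multiples of $u^m\hbar^{m-1}\partial_x^{m-1}y$ with $m\ge3$ odd, and have order at least $s-(m-1)r$.
* **(ii)** Terms from $\frac{dz_1dz_2}{(z_1-z_2)^2}-\frac{dx_1dx_2}{(x_1-x_2)^2}$. With $z_\pm=z(x_\pm)$, they sum to
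$$\log\frac{u\hbar\sqrt{\partial_xz_+\,\partial_xz_-}}{z_+-z_-}.$$
They are multiples of $(u\hbar)^m$ with $m\ge2$ even. The coefficient is a polynomial of weighted degree $m$ in the quantities $\partial_x^{j+1}z/\partial_xz$ of weight $j$, so it has order at least $-mr$.
* **(iii)** Terms from the stable correlators and from the holomorphic part of $B$. They have $m\ge1$ and order at least $1-mr$.

Put $\mu=-r-s\ge0$, and define the *weight* of a term as its order minus $ms$. The three kinds have weight at least $(m-1)\mu$, $m\mu$ and $m\mu+1$, respectively.

A term of $\Theta_g$ is $(\partial_y^{k-1}x)\,dx$ times a product of these terms of total $u$-degree $k+1\ge3$. Its order is at least the total weight minus $2\mu$. So it can have a residue only if the total weight is at most $2\mu$.

If $\mu>0$, this forces a single factor of kind (i) with $m=3$. That term belongs to $g=1$, so the residue vanishes for $g\ge2$.

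If $\mu=0$, no factor of kind (iii) can occur, and only the leading coefficients of $dx,dy$ matter. We may thus assume that $dx=Az^{r-1}dz$, $dy=A'z^{-r-1}dz$, $B=dz_1dz_2/(z_1-z_2)^2$, and that all stable correlators vanish.

If $r=0$, then $\partial_yx$ is constant. Only $k=2$ remains, and the terms of kind (i) vanish. Terms of kind (ii) cannot have total degree $3$, so the residue is zero.

If $r\ne0$, rescale $z$ so that $x=z^r$ and $y=c/x$, where $c=c_p$. Put $\nu=c/\hbar$ and $\theta=u\hbar/x=2\tanh(\zeta/2)$, so that $x_+/x_-=e^\zeta$. Then
$$W=e^{\nu(\zeta-\theta)}\rho(\theta)\,\frac{dx}x,\qquad\rho(\theta)=\frac{\cosh(\zeta/2)}{2r\sinh(\zeta/2r)} .$$
Expand
$$e^{\nu(\zeta-\theta)}\rho=\theta^{-1}+\sum_{g\ge1}\ \sum_{k=2g-1}^{3g-1}\alpha_{g,k}\,\theta^k\nu^{k+1-2g}.$$
Then $w_{g,k}=\alpha_{g,k}\,c^{k+1-2g}x^{-k-1}dx$. Since $\partial_y^{k-1}x=(-1)^{k-1}(k-1)!\,c^{1-k}x^k$, for $g\ge2$ we get
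$$\operatorname{Res}_p\Theta_g=r\,c^{2-2g}L_g,\qquad L_g=\sum_k(-1)^{k-1}(k-1)!\,\alpha_{g,k}.$$

To find $L_g$, we expand the integral
$$L(\nu)=\int_0^1\Big(e^{-\nu\zeta}\rho(\theta)-\frac{e^{-\nu\theta}}\theta\Big)\frac{d\theta}\theta$$
as $\nu\to+\infty$ in two ways. Since $\zeta$ and $\rho$ are odd in $\theta$, the bracket equals $-e^{-\nu\theta}\sum\alpha_{g,k}(-\theta)^k\nu^{k+1-2g}$. Laplace's method gives $L(\nu)\sim\sum_{g\ge1}L_g\nu^{1-2g}$.

On the other hand,
$$\rho\,\frac{d\theta}\theta=\frac{d\zeta}{4r\sinh(\zeta/2)\sinh(\zeta/2r)}=\big(\zeta^{-2}+\sigma(\zeta)\big)\,d\zeta,$$
with $\sigma$ holomorphic at $0$. Cut the integral off at $\theta=\delta$. Because $\zeta(\delta)-\delta=O(\delta^3)$, the integrals of $e^{-\nu\zeta}d\zeta/\zeta^2$ and $e^{-\nu\theta}d\theta/\theta^2$ cancel as $\delta\to0$, up to a term exponentially small in $\nu$. Watson's lemma now gives $L_g=(2g-2)!\,[\zeta^{2g-2}]\sigma$. Hence $rL_g=(2-2g)\gamma_g(r)$. ∎

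## 6. Proof of Theorem 3

The group $GL_2(\mathbb C)$ is generated by the swap, the scalings $y\mapsto\lambda y$, and the shears $y\mapsto y+f(x)$ with $f$ linear. By Jung's theorem [J], allowing all polynomials $f$ generates all polynomial automorphisms. Each generator preserves immersedness, so it suffices to treat the generators.

**The swap.** Invariance follows from Theorem 2, since $\gamma_g$ is odd and $c_p$ is symmetric in $x,y$.

**Scalings.** The map $y\mapsto\lambda y$ multiplies $\omega_{g,n}$ by $\lambda^{2-2g-n}$ and $w_{g,k}$ by $\lambda^{k+1-2g}$. It therefore multiplies $\Theta_g$ by $\lambda^{2-2g}$. It also multiplies $c_p$ by $\lambda$.

**Shears.** Let $\tilde y=y+f(x)$, where we may assume $dx\not\equiv0$. At points with $r>0$, the form $df(x)$ has order at least $r$. So the set $Q=\{r>0,\ r>s\}$ is the same for $y$ and $\tilde y$, and $dy,d\tilde y$ have the same leading term on $Q$.

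The set $Q$ contains $P$ and all balanced points with $r>0$. Hence $P$ and the correction term in $\widehat F_g$ are unchanged. If $dy$ or $d\tilde y$ vanishes identically, then $Q$ is empty and both sides are zero. It remains to show that $F_g$ is unchanged.

Fix $q\in P$. Then $r\ge1$, and $s\le1$ because the curve is immersed.

*Claim.* For $(g,I)\ne(0,\emptyset)$, the form $W_g^{\vee,I}$ is holomorphic at $q$, with one possible exception: if $s=0$ and $I=\emptyset$, the coefficient of $v^{2g-1}$ may have a simple pole.

For $s=1$, the function $y$ is a local coordinate and the claim is clear. For $s\le0$, use the list (i)–(iii) with $x,y$ exchanged. The mixed differentials give terms of kind (iii). The three kinds have order at least $r+2|s|$, $2|s|$ and $1+|s|$, while the prefactor $dy$ has order $-|s|$. So a term is holomorphic unless $s=0$ and all its factors are of kind (ii). Such a product contains no $z_j$ and is a multiple of $(v\hbar)^{2g}$. This proves the claim.

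*The correlators are unchanged.* Form $\tilde W_g^I$ from $\tilde y$, keeping the same $B$ and the same stable correlators. By (2),
$$\sum_g\hbar^{2g}\tilde W^I_g=D\sum_g\hbar^{2g}W_g^I,\qquad D=\exp\Big(\frac1\hbar\int_{x_-}^{x_+}f-uf(x)\Big).$$
The coefficients of $D$ in $\hbar$ are polynomial in $u$ and holomorphic at $q$, and $D=1+O(u^3)$.

Define a linear map $\Lambda$ on polynomials in $v$ by $\Lambda(v^k)=(\partial_x+uf'(x))^kD$. Then
$$\Lambda\circ(d+u\,dy+v\,dx)=(d+u\,d\tilde y)\circ\Lambda .$$
Applying $O_{\tilde y}\Lambda$ to (13) gives
$$O_{\tilde y}(DW_g^I)=-O_{\tilde y}\Lambda\big(W_g^{\vee,I}\big).$$

Since $s\le1$, the operator $d\circ\frac1{d\tilde y}$ preserves holomorphic forms at $q$. When $s=0$, it also sends forms with a simple pole to holomorphic forms. As $\Lambda(v^{2g-1})$ is divisible by $u$, the claim shows that the right side is holomorphic at $q$.

The remaining term $W_0=dx/u$ contributes $(D-1)\,dx/u$ to the higher genera, and this is holomorphic too. So the same correlators satisfy (5) for $\tilde y$. By uniqueness, they are the correlators of $(dx,d\tilde y,P)$.

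*The free energy is unchanged.* Use (15), with $x(q)=0$. By (3), the forms $w_{g,0}$ and $w_{g,1}$ are unchanged. The function $\Phi^\vee$ changes by $\chi(x)$, where $\chi'=xf'$. By (14), $\operatorname{Res}_q\Theta_g$ changes by
$$-\operatorname{Res}_q\chi(x)\,\omega_{g,1}=\operatorname{Res}_q\sum_k\chi^{(k)}(x)\,w^\vee_{g,k}.$$
By the claim, this vanishes unless $s=0$ and $\chi^{(2g-1)}\not\equiv0$. In case (a), $\chi$ has degree at most $2<2g-1$. In case (b), $s\ne0$ because $y$ is meromorphic. ∎

## 7. Proof of Theorem 4

**Convergence.** Cauchy's estimates give $|t_{ik}|\le CR^{-k}$ and $|\kappa_{ik,jl}|\le R^{-k-l}$, with $C=C(\epsilon)$. The dual couplings obey the same bounds.

A Wick diagram for the genus $g$ part of $\langle p_{i_1k_1}\cdots p_{i_nk_n}\rangle_c$ has $m\ge\sum k_j$ edges. Every edge ends at a dual coupling, which gives a factor $R^{-m}$. Join the two halves of each double-trace vertex by an extra edge. This produces a connected map of genus at most $g$ with at most $2m$ edges.

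There are $O_g(13^N)$ rooted maps of genus at most $g$ with $N$ edges [BC]. The labels and the remaining weights contribute at most exponentially in $m$. So the diagrams with $m$ edges sum to at most $C_{g,n}(K/R)^m$, where $K$ depends only on $\epsilon$.

For large $R$, all correlators therefore converge outside the discs $|x-\xi_i|\le K/R$, analytically in the couplings. The same holds on the dual side. On any fixed annulus, $Y=-\epsilon_i/a+O(1/R)$, and the identities of §3 hold analytically.

**The curve.** Let $D_x$ be the $x$-sphere minus the discs $|x-\xi_i|<1$. The map $y=\eta_i+Y(x-\xi_i)$ is univalent near the $i$-th boundary circle and exchanges inside and outside. Let $D_y$ be the part of the $y$-sphere outside the image curves. Gluing $D_x$ to $D_y$ gives a compact surface $\Sigma$. Take $\ell-1$ of the circles as $A$-cycles.

The function $y$ is meromorphic on $D_x$, because $y-V_1'(x)$ is holomorphic there. By Step 2 of §3, the function $x$ likewise extends meromorphically to $D_y$. At finite points of $D_y$ we have $s=1$, and at $y=\infty$ we have $r,s<0$. Hence the special points in $D_y$ are exactly the zeros of $dx$. The balanced points in $D_y$ are the simple finite poles of $V_2'$; there $r=-1$ and $c_p$ is the residue.

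**The recursion.** Perturb $V_1$ by $\sum_j\tau_j/(x_j-x)$, with the $x_j$ large. Differentiation in $\tau_j$ at fixed $x$ acts on the correlators as $\nabla_j/dx_j$.

Let $\varphi$ be any integer power of $y-\eta_i$. For $g\ge1$, identity (8) reads
$$\oint W_g[\varphi(y)]=-\oint\varphi\,\omega^\vee_{g,1}$$
on the $i$-th circle. For $g=0$, Step 2 gives $\partial_{\tau_1}(y\,dx)|_x=-\partial_{\tau_1}(x\,dy)|_y$, which we also integrate against $\varphi$.

Differentiate these integral identities in the remaining $\tau_j$, at fixed $x$ on the left and at fixed $y$ on the right. Since $\varphi$ is an arbitrary power, we obtain near each circle
$$O_yW_g^I=-\Big(\prod_{j\in I}dx_j\,\partial_{\tau_j}\Big)\,\omega^\vee_{g,1}\Big|_y\qquad\big((g,I)\ne(0,\emptyset)\big).$$
The right side is holomorphic on $D_y$.

The correlators other than $\omega_{0,1}$ have zero $A$-periods, because the $n_i$ are fixed. They are holomorphic on $D_x$, apart from the diagonal pole of $\omega_{0,2}$. The case $g=0$, $|I|=1$ therefore shows that $\omega_{0,2}=B$.

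Now argue by induction on $2g+|I|$. The difference $\omega_{g,|I|+1}-O_yW_g^I$ is built from earlier correlators, so it is meromorphic on $D_y$ with poles only at special points. Hence $\omega_{g,|I|+1}$ extends to $\Sigma$, has poles only in $P$, and satisfies (5). It is therefore the differential given by the recursion.

**The free energy.** By Theorem 1 and the residue theorem,
$$(2-2g)\mathcal F_g=\frac1{2\pi i}\oint_{\partial D_y}\Theta_g=\sum_{p\in D_y}\operatorname{Res}_p\Theta_g .$$
Apply (6) and Lemma 7, with $\gamma_g(-1)=-\beta_g$. ∎

## 8. A check and two limits of scope

Take $x=z^2/2$ and $y=2/(z-1)^2$ on $\mathbb P^1$. Then $P=\{0\}$ and $P^\vee=\emptyset$. The point $\infty$ is balanced, with $r=-2$ and $c=1$. Theorem 2 predicts $F_g=\gamma_g(2)$. Since
$$\gamma_2(r)=-\frac{7r^4+10r^2+7}{5760\,r^3},$$
this gives $F_2=-53/15360$.

Independently, the odd part of $y$ is $4(z+2z^3+3z^5+4z^7+\cdots)$, which gives the Witten–Kontsevich times $(t_2,t_3,t_4)=(-6,-45,-420)$. The genus two intersection numbers then yield
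$$F_2=\frac1{16}\Big(\frac{t_4}{1152}+\frac{29\,t_2t_3}{5760}+\frac{7\,t_2^3}{1440}\Big)=-\frac{53}{15360}.$$

Theorem 3(b) does not extend to birational symplectomorphisms. The map $(x,y)\mapsto(x-\epsilon/y,\,y)$ sends the Gaussian curve $(z+\epsilon/z,\,z)$, for which $\widehat F_g=\beta_g\epsilon^{2-2g}$, to a line, for which $\widehat F_g=0$.

As in [CEO], Theorems 1 and 4 concern the formal model. They make no claim about the asymptotics of convergent matrix integrals.
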